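# Coxeter groups, right-angled Artin groups and products of hyperbolic groups as compact quantum metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Connes' word-length spectral triple metrizes the weak\* topology on the state space of $C^*_r(G)$ for every finitely generated Coxeter group and right-angled Artin group, with the standard generators. The same holds for combinatorial lengths on virtually compact special groups and on cocompact lattices in products of trees. We also treat external products of any finite number of hyperbolic groups. These results follow from a Gagliardo–Nirenberg inequality for $C^*_r(G)$. In the other direction, the amenable group $(\mathbb Z/2)\wr\mathbb Z$ has a word length whose Connes metric has infinite diameter.

## 1. Introduction

Let $\ell$ be a proper length function on a group $G$, vanishing only at $e$. Let $D_\ell$ be multiplication by $\ell$ on $\ell^2(G)$. For $f\in\mathbb CG\subset C^*_r(G)$ put $L_\ell(f)=\|[D_\ell,f]\|$. Connes [Co] defined a distance on states by
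$$\operatorname{dist}(\omega,\omega')=\sup\{|\omega(f)-\omega'(f)|:L_\ell(f)\le1\}.$$
Call $(G,\ell)$ *metric* if this distance induces the weak\* topology. We use the same word for other spectral triples. By [OR, Proposition 1.3], a triple is metric exactly when the elements of commutator norm at most $1$ annihilated by a fixed state form a totally bounded set.

The problem of deciding which groups are metric goes back to Rieffel [Ri]. It also underlies the metric question for the crossed product triples of [BMR, HSWZ]. Those triples, whose real structures are studied in [RD], are built from $D_\ell$.

**Previous results.** The following are known to be metric:

- $\mathbb Z^n$ (Rieffel [Ri]);
- hyperbolic groups (Ozawa–Rieffel [OR], extended to more lengths by Austad [Au]);
- groups with lengths of bounded doubling, in particular groups of polynomial growth (Christ–Rieffel [CR]);
- the product of a metric finitely generated group with a finite, finitely generated abelian, or infinite dihedral group (Austad–Kyed [AK]).

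Rapid decay gives a quantum metric if one uses higher commutators instead [AC]. Klisse [Kl] found the first word lengths that are not metric, on $(\mathbb Z/2)\wr\mathbb F_d$ for $d\ge2$, and asked whether there is an amenable example.

To my knowledge the problem was open even for $\mathbb F_2\times\mathbb F_2$, and two natural approaches are known to fail. The Ozawa–Rieffel criterion fails for right-angled Coxeter groups whose defining graph has an induced square [KP]. The matrix version of the metric property, used to pass to tensor products, fails for $\mathbb F_2$ [AK].

**New results.** Call $\ell$ *arboreal of rank $n$* if a finite-index subgroup $G_0$ acts on $n$ simplicial trees, with vertex sets $V_i$ and base vertices $o_i$, so that:

1. $\ell(g)-\sum_i d(o_i,go_i)$ is bounded on $G_0$;
2. the stabilizers of points of $V_1\times\dots\times V_n$ have bounded finite order.

The trees need not be locally finite.

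**Theorem A.** *Let $\ell$ be proper and arboreal of rank $n$, and let $\theta=25^{-n}$. There is $C$ such that*
$$\|f\|\le C\big(\|f\|_2+L_\ell(f)^{1-\theta}\|f\|_2^{\theta}\big)\qquad(f\in\mathbb CG).\tag{1}$$
*Consequently $(G,\ell)$ is metric. This applies to:*

- *all finitely generated Coxeter groups and right-angled Artin groups, with their standard word lengths;*
- *groups acting properly and cocompactly on CAT(0) cube complexes with virtually special quotient, and cocompact lattices in products of locally finite trees, with $\ell(g)=\max(1,d(o,go))$ for $g\neq e$, where $d$ is the combinatorial distance;*
- *finite direct products of these with the sum of the lengths, and all subgroups with the restricted length.*

**Theorem B.** *Let $G_1,\dots,G_n$ be hyperbolic groups with arbitrary finite symmetric generating sets $S_i$.*

1. *The external Kasparov product of their word-length spectral triples is metric.*
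2. *If all $G_i$ are non-elementary, then $\prod G_i$ is metric for the word length of $\prod(S_i\cup\{e\})$.*

**Theorem C.** *Give $(\mathbb Z/2)\wr\mathbb Z=\langle a\rangle\wr\langle t\rangle$ the word length of $\{t,at\}^{\pm1}$. Then the trace and the trivial character are at infinite distance. Moreover, "bounded finite order" in condition 2 cannot be weakened to "finite" in Theorem A.*

**Corollary D.** *Let $(G,\ell)$ be as in Theorem A or B(2), acting isometrically on a closed connected Riemannian spin manifold $M$. Then the spectral triple of [HSWZ] on $C(M)\rtimes_rG$ is metric.*

Crossed products by groups of polynomial growth were treated in [AKK]. We do not decide whether the metric property depends on the generating set, or whether it follows from rapid decay.

**Method.** A positivity argument extracts information about each tree from the single commutator $[D_\ell,f]$ (§3). We then average the half-tree projections along the flow $e^{itf}$ and count vertices minus edges, in the spirit of Julg–Valette [JV]. This bounds the trace of a spectral projection of $f$ by a power of $\|f\|_2$ larger than $2$ (§4). De Giorgi's iteration turns that gain into (1), removing one tree at a time.

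## 2. Equivariant operators and the iteration

We treat two cases together.

**(A)** $G$ itself acts on countable trees with vertex sets $V_i$, and condition 2 holds.

**(B)** $G=\prod G_i$, and $V_i=G_i$ is the vertex set of the Cayley graph, with $o_i=e$.

For $x,y\in G$ put $d_i(x,y)=d(xo_i,yo_i)$ and $d=\sum d_i$. We assume that $d$ has finite balls. Let $D_i$ be multiplication by $d_i(\cdot,e)$, and let $D=\sum D_i$. Put
$$L(T)=\|[D,T]\|\ \text{ in case (A)},\qquad L(T)=\max_i\|[D_i,T]\|\ \text{ in case (B)},$$
and $\|T\|_{\rm Lip}=\|T\|+L(T)$.

For a countable $G$-set $Z$, let $\mathcal H_Z=\ell^2(Z\times G)=\bigoplus_{z}\ell^2(G)$. The $D_i$ act on each summand. The diagonal left action of $G$ on $Z\times G$ is free. Hence the operators commuting with it, which we call *equivariant*, form a von Neumann algebra with the faithful normal semifinite trace
$$\tau(T)=\sum_z\langle T\delta_{z,e},\delta_{z,e}\rangle .$$
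We write $\tau_Z$ when the space needs naming. The norms $\|\cdot\|_p$ and spaces $L^p$ refer to this trace. Equivariant operators $\mathcal H_Z\to\mathcal H_{Z'}$ form a corner of the algebra for $Z\sqcup Z'$, so Hölder's inequality and cyclicity apply to them too.

Let $\mathcal M_Z$ be the algebra of block-diagonal equivariant operators $T=(T_z)$. Their matrices satisfy $T_{gz}(gx,gy)=T_z(x,y)$. Such a $T$ has *finite propagation* if its entries vanish whenever $d(x,y)$ exceeds some constant.

Say that $Z$ satisfies $\mathrm{GN}(\theta)$, where $0<\theta\le1$, if there is $C$ with
$$\|T\|\le C\|T\|_{\rm Lip}^{1-\theta}\|T\|_2^\theta$$
for all $T\in\mathcal M_Z$ for which both norms on the right are finite. This implies $\mathrm{GN}(\theta')$ for $0<\theta'<\theta$.

The set $V_1\times\dots\times V_n$ satisfies $\mathrm{GN}(1)$. Indeed, if its stabilizers have order at most $b$, then
$$\|T_z\|^2\le\sum_y\|T_z\delta_y\|^2=\sum_y\|T_{y^{-1}z}\delta_e\|^2\le b\|T\|_2^2.\tag{2}$$

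For self-adjoint $f$ we abbreviate the spectral projection $1_I(f)$ to $1_I$. We will use the formula $[T,e^{itf}]=i\int_0^te^{i(t-s)f}[T,f]e^{isf}ds$. With Fourier inversion it gives, for $\chi'\in C_c^\infty(\mathbb R)$,
$$L(\chi(f))\le c_\chi L(f),\qquad \|1_I[T,\chi(f)]1_J\|_p\le c_\chi\|1_I[T,f]1_J\|_p.\tag{3}$$
Here $c_\chi=\|\widehat{\chi'}\|_1$. The same bounds hold for $\chi(s)=e^{its}$, with $c_\chi=|t|$.

Call $(f,\Lambda,\sigma)$ *admissible* if $f\in\mathcal M_Z$ is self-adjoint, has finite propagation, and
$$\|f\|\le1,\qquad L(f)\le\Lambda,\qquad \|f\|_2\le\sigma,\qquad 0<\sigma\le1\le\Lambda.$$
Constants implied by $\lesssim$ never depend on $f,\Lambda,\sigma$.

**Lemma 1.** *Let $\alpha>0$. Suppose that all admissible triples satisfy*
$$\tau_Z(1_{[1/2,1]}(f))\lesssim\Lambda^3\sigma^{2+\alpha}.\tag{4}$$
*Then $Z$ satisfies $\mathrm{GN}(\alpha/(\alpha+3))$.*

*Proof.* By Chebyshev's inequality, (4) also holds for $\sigma>1$.

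We first remove the propagation assumption. There are invariant Hermitian kernels $m_j$ on $G$, of finite propagation, tending pointwise to $1$, with Schur multiplier norms at most some $M\ge1$. In case (B) this is the weak amenability of hyperbolic groups [Oz].

In case (A) it is the standard construction for trees, cf. [BP]. Fix an end of a tree and let $x_k$ be the $k$-th vertex on the ray from $x$ to that end. Then $\sum_{k=0}^r1[x_k=y_{r-k}]$ is the indicator of $d(x,y)\in\{r,r-2,\dots\}$. So $1[d=r]$ has Schur norm at most $2r+2$. Since $e^{-td}$ is positive definite, $e^{-td}1[d\le R]$ has Schur norm at most $2$ for $R$ large in terms of $t$. Take products over the trees.

Now let $f$ satisfy all the conditions except finite propagation, and let $g_j=m_j\circ f$ be the Schur product. Then $\|g_j\|\le M$, $L(g_j)\le M\Lambda$, $\|g_j\|_2\le M\sigma$, and $g_j\to f$ in $L^2$. Fix a real polynomial $P$ with $P(0)=0$, $|P|\le1$ on $[-M,M]$, and $P\ge1/2$ on $[1/2,M]$. Apply (4) to $P(g_j)$, and use
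$$\tau(1_{[3/4,1]}(f))\le\tau(1_{[1/2,M]}(g_j))+16\|f-g_j\|_2^2.$$
In the limit,
$$\tau(1_{[3/4,1]}(f))\lesssim\Lambda^3\sigma^{2+\alpha}.\tag{5}$$

To prove the lemma it suffices to consider self-adjoint $T$ of norm $1$ with $1$ in its spectrum. Put $\Lambda=\|T\|_{\rm Lip}$, $t_j=\frac12-2^{-j-2}$ and $\mu_j=\tau(1_{[t_j,1]}(T))$. Rescale a fixed smooth step function to obtain $\chi_j$, equal to $0$ below $t_j$ and to $1$ above $t_{j+1}$, with $c_{\chi_j}\lesssim2^j$. Applying (5) to $\chi_j(T)$ gives
$$\mu_{j+1}\le C8^j\Lambda^3\mu_j^{1+\alpha/2}.$$
If $C\Lambda^3\mu_0^{\alpha/2}\le8^{-2/\alpha}$, induction gives $\mu_j\le8^{-2j/\alpha}\mu_0\to0$. This is impossible, because $\mu_j\ge\tau(1_{[1/2,1]}(T))>0$. Since $\mu_0\le16\|T\|_2^2$, we conclude that $1\lesssim\Lambda^3\|T\|_2^\alpha$. ∎

The main work is the following statement. We prove it in §§3–4 for case (A) and in §5 for case (B).

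**Proposition 2.** *Let $V$ be one of the $V_i$. If $Z\times V$ satisfies $\mathrm{GN}(\theta)$, then (4) holds for $Z$ with $\alpha=\theta/8$. Hence $Z$ satisfies $\mathrm{GN}(\theta/25)$.*

## 3. A positivity lemma

Assume case (A), and fix an admissible triple.

For an oriented edge $a$ of the $i$-th tree, let $h_a$ be the projection of $\ell^2(G)$ onto those $x$ for which $xo_i$ lies in the half-tree into which $a$ points. With $\bar a$ the reversed edge, $h_a+h_{\bar a}=1$. Summing over the oriented edges of all the trees,
$$d(x,y)=\tfrac12\sum_a(h_a(x)-h_a(y))^2.\tag{6}$$

Let $E$ be the set of oriented edges of the tree with vertex set $V$. We suppress $z$ from the notation. The operator $f$ acts on $\mathcal H_{Z\times V}$ and $\mathcal H_{Z\times E}$ by $f_z$ in each summand.

For an equivariant family $(R_a)_{a\in E}$, let $\operatorname{diag}(R_a)\in\mathcal M_{Z\times E}$ be the corresponding block-diagonal operator. Define $\operatorname{row}(R_a):\mathcal H_{Z\times E}\to\mathcal H_{Z\times V}$ by
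$$(\operatorname{row}(R_a)\xi)_v=\sum_{a\text{ starting at }v}R_a\xi_a.$$
These two operators have the same $L^2$ norm. Put
$$H=\operatorname{row}(h_a),\qquad\nabla=[H,f]=\operatorname{row}([h_a,f]).$$
Edges with a common origin have orthogonal projections $h_a$. So $H$ is a contraction and $H^*H=\operatorname{diag}(h_a)$. Also $H$ commutes with $D$. By (6) and finite propagation, $\|\nabla\|_2<\infty$.

**Lemma 3.** *We have $\|\nabla f\|_4^2\le2\Lambda\sigma$. If $I$ is a bounded interval with $\tau_Z(1_I)<\infty$, then*
$$\|1_I\nabla1_I\|_2^2\le\Lambda\,|I|\,\tau_Z(1_I).$$

*Proof.* For $S\in\mathcal M_Z$ define
$$\Phi(S)=\sum_a[h_a,f]\,S\,[h_a,f]^*,$$
summing over the oriented edges of *all* the trees. Each $\delta_x$ is killed by all but a bounded number of the skew-adjoint operators $[h_a,f]$. So $\Phi$ is a bounded positive map on $\mathcal M_Z$.

Identify $L^2(\mathcal M_Z)$ with the square-summable invariant kernels. Their norm can be computed from either the columns or the rows at $e$. Define
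$$\mathsf C(S)(x,y)=\sum_{x'}\big(d(x,y)-d(x',y)\big)f(x,x')S(x',y).$$
Its column at $e$ is $[D,f]S\delta_e$. Hence $\|\mathsf C(S)\|_2\le\Lambda\|S\|_2$.

By (6),
$$d(x,y')-d(x',y')-d(x,y)+d(x',y)=\sum_a(h_a(x)-h_a(x'))(h_a(y)-h_a(y')).$$
Multiply by $f(x,x')S(x',y')f(y',y)$ and sum over the finitely many relevant $x',y'$. For $S\in\mathcal M_Z\cap L^2$ and every real $c$, this gives
$$\Phi(S)=\mathsf C(S)(f-c)-\mathsf C\big(S(f-c)\big).\tag{7}$$

Take $c=0$ and put $\Psi=\Phi(f^2)$. Then $\|\Psi\|_2\le2\Lambda\sigma$. The positive operator $Y=\nabla f^2\nabla^*\in\mathcal M_{Z\times V}$ satisfies $\sum_vY_v\le\Psi$. Therefore
$$\|\nabla f\|_4^4=\tau(Y^2)\le\tau(Y^{1/2}\Psi Y^{1/2})=\tau_Z\Big(\Psi^{1/2}\sum_vY_v\,\Psi^{1/2}\Big)\le\tau_Z(\Psi^2).$$

For the second claim, take $S=1_I$ and let $c$ be the midpoint of $I$. By positivity and (7), with norms on the right taken in $\mathcal M_Z$,
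$$\|1_I\nabla1_I\|_2^2\le\langle\Phi(S),S\rangle\le2\Lambda\|S\|_2\|S(f-c)\|_2\le\Lambda|I|\tau_Z(S).\qquad∎$$

## 4. Proof of Proposition 2 for trees

Put $\eta=10^{-3}\sigma^{\theta/4}$. Fix two smooth increasing step functions. The function $\psi$ rises from $0$ to $1$ on $[0.45,0.5]$, and $\varphi$ does so on $[0.3,0.35]$. We also write $\psi,\varphi$ for $\psi(f),\varphi(f)$. Put
$$q=1_{[0.2,1]},\qquad q'=1_{[0.1,1]},\qquad\text{so that }\tau_Z(q')\le100\sigma^2.$$
It suffices to show that
$$\tau_Z(\psi)\lesssim\Lambda^3\eta^{1/2}\sigma^2.\tag{8}$$

The operator $Y=\nabla f^2\nabla^*$ has $\|Y\|_{\rm Lip}\lesssim\Lambda$ and $\|Y\|_2\le2\Lambda\sigma$. The hypothesis on $Z\times V$ gives
$$\|\nabla q\|^2\le25\|Y\|\lesssim\Lambda\sigma^\theta\lesssim\Lambda\eta^4.\tag{9}$$

### Step 1. Averaging

Fix a Schwartz probability density $\kappa_1$ whose Fourier transform is supported in $[-\frac12,\frac12]$. Put $\kappa(t)=\eta\kappa_1(\eta t)$ and
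$$T(t)=e^{itf}Te^{-itf},\qquad\mathcal E(T)=\int T(t)\kappa(t)\,dt.$$
Define
$$A_a=\mathcal E(h_a),\quad A=\operatorname{diag}(A_a),\quad K=\mathcal E(H)=\operatorname{row}(A_a),\quad\Delta=A-K^*K.$$
Then $0\le A_a\le1$ and $A_a+A_{\bar a}=1$. By (3), $\|A\|_{\rm Lip}$ and $\|K\|_{\rm Lip}$ are $\lesssim\Lambda/\eta$.

Say that $T$ has *bandwidth* $w$ if $1_IT1_J=0$ whenever $\operatorname{dist}(I,J)>w$. By Fourier inversion, $\mathcal E(T)$ has bandwidth $\eta/2$. Bandwidths add under products, and every product below has total bandwidth less than $0.01$. This gives the following rule, which we use repeatedly.

> A product containing $\psi$ is unchanged by inserting $\varphi$ or $q$ anywhere. A product containing $\varphi$ is unchanged by inserting $q$ anywhere.

We claim that
$$\Delta\in L^1,\qquad\|q\Delta q\|\lesssim\Lambda\eta^2,\qquad\|q\Delta q\|_2\lesssim\Lambda\sigma.\tag{10}$$
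Since $\Delta$ is the variance of $H(t)$,
$$0\le\Delta\le\int(H(t)-H)^*(H(t)-H)\,\kappa(t)\,dt.$$
We have $\int t^2\kappa\lesssim\eta^{-2}$. So the first two claims follow from (3), the finiteness of $\|\nabla\|_2$, and (9).

For the third, split $(H(t)-H)q$ on the left by $q'$ and $1-q'$, and use (3) on the first part. This gives
$$\|q\Delta q\|_2\lesssim\|(1-q')Hq\|_4^2+\eta^{-2}\|q'\nabla q\|_4^2.$$
If $\chi$ rises from $0$ to $1$ on $[0.1,0.2]$, then $(1-q')Hq=(1-q')[H,\chi(f)]q$. By (3) and Lemma 3, the first term is $\lesssim\|\nabla q\|_4^2\lesssim\Lambda\sigma$. By (9) and Lemma 3,
$$\|q'\nabla q\|_4^2\le\|\nabla q\|\,\|q'\nabla q'\|_2\lesssim\Lambda\eta^2\sigma.$$
This proves (10).

Next we claim that
$$\|[\chi,A]\|_2^2=\|[\chi,K]\|_2^2\lesssim\Lambda\eta\sigma^2\qquad(\chi=\psi\text{ or }\varphi).\tag{11}$$
The operator $[\chi,K]$ is block tridiagonal for the spectral intervals $[j\eta,(j+1)\eta)$. Its nonzero blocks lie within $2\eta$ of the support of $\chi$. With $I_j=[j\eta,(j+2)\eta)$, (3) and Lemma 3 give
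$$\|[\chi,K]\|_2^2\lesssim\sum_{j\eta\ge0.2}\|1_{I_j}\nabla1_{I_j}\|_2^2\lesssim\Lambda\eta\,\tau_Z(q).$$

For an operator $T$ on $\mathcal H_{Z\times E}$, let $\operatorname{off}(T)$ be $T$ minus its block diagonal. This map has norm at most $2$, and it is an orthogonal projection on $L^2$. It commutes with multiplication by block-diagonal operators. For $S\in L^1$ it satisfies $\tau(\operatorname{off}(S)T)=\tau(S\operatorname{off}(T))$. Put
$$N=\operatorname{off}(K^*K)=-\operatorname{off}(\Delta),\qquad\Theta_\chi=\operatorname{off}(K^*\chi K)=\operatorname{off}\big(K^*[\chi,K]-\Delta\chi\big).$$
By (10) and (11), $N\in L^1$ and
$$\|qNq\|\lesssim\Lambda\eta^2,\qquad\|qNq\|_2+\|\Theta_\psi\|_2+\|\Theta_\varphi\|_2\lesssim\Lambda\sigma.\tag{12}$$

### Step 2. Vertices minus edges

Let $\gamma(t)=3t^2-2t^3$. It satisfies $\gamma(t)+\gamma(1-t)=1$, and $0\le\gamma(t)\le\frac98t$ on $[0,1]$. Put $Q_a=\gamma(A_a)$ and $B=3-2A$.

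From now on, $\sum_aR_a$ denotes the element of $\mathcal M_{Z\times V}$ whose component at $v$ is the strong sum over edges starting at $v$. The map $\operatorname{diag}(R_a)\mapsto\sum_aR_a$ is positive and preserves the trace. Put $\Sigma_j=\sum_aQ_a^j$, so that $0\le\Sigma_j\le\frac98$. Define
$$X=1-\Sigma_1=1-KBK^*,\qquad U=\Sigma_1-\Sigma_2\ge0,\qquad W=1-\sum_a\gamma(Q_a).$$

Let $F$ be a finite subtree, and let $\partial F$ be the set of oriented edges leaving it. The tree $F$ has one more vertex than it has edges, and $Q_a+Q_{\bar a}=1=\gamma(Q_a)+\gamma(Q_{\bar a})$. Hence
$$\sum_{v\in F}X_v=1-\sum_{a\in\partial F}Q_a\le1,\qquad\sum_{v\in F}W_v=1-\sum_{a\in\partial F}\gamma(Q_a).\tag{13}$$
The last sum lies between $0$ and $2\mathcal E(\sum_{\partial F}h_a)$. For each $z$ it therefore tends strongly to $0$ as $F$ exhausts the tree. Once we know that $\psi W\in L^1$, its diagonal is absolutely summable, and so
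$$\tau_Z(\psi)=\tau(\psi W).\tag{14}$$

### Step 3. The vertex operator is small

Put $\widetilde X=\varphi X\varphi$. We claim that
$$\widetilde X\in L^1,\qquad\|\widetilde X\|_2\lesssim\Lambda\sigma,\qquad\|\widetilde X\|\lesssim\Lambda\eta^3.\tag{15}$$

Let $\Pi=1-HH^*$. Its component $\Pi_v$ is the projection onto those $x$ that send the base vertex to $v$. We have
$$X=\mathcal E(\Pi)+\sum_a(A_a-Q_a).$$
Since $\sum_v\Pi_v=1$, we get $\tau(\varphi\mathcal E(\Pi)\varphi)=\tau_Z(\varphi^2)<\infty$. Also $|t-\gamma(t)|\le t-t^2$ on $[0,1]$, and $A-A^2$ is the block diagonal of $\Delta\in L^1$. Thus $\widetilde X\in L^1$.

Next put $O=\Sigma_1^2-\Sigma_2=KBNBK^*$, which lies in $L^1$. Then
$$X^2=X-U+O\le X+O.$$
Evaluate this on the vectors $\varphi(f_z)^{1/2}\delta_e$ and sum over $v\in F$, using (13). Let $F$ exhaust the tree, and then sum over $z$. By (12),
$$\|X\varphi^{1/2}\|_2^2\le\tau_Z(\varphi)+\tau(\varphi O)=\tau_Z(\varphi)+\tau(BNB\,\Theta_\varphi)\lesssim\Lambda^2\sigma^2.$$
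This gives the $L^2$ bound.

Finally, $\|\widetilde X\|_{\rm Lip}\lesssim\Lambda/\eta$. The hypothesis on $Z\times V$ gives $\|\widetilde X\|\lesssim\Lambda\eta^{-1}\sigma^\theta\lesssim\Lambda\eta^3$.

### Step 4. A cubic identity

Let $R=KB\operatorname{off}(NBN)BK^*$. This is the sum of $Q_aQ_bQ_c$ over distinct edges $a,b,c$ with a common origin. Explicitly,
$$R=\Sigma_1^3-\Sigma_1\Sigma_2-\Sigma_2\Sigma_1-\sum_aQ_a\Sigma_1Q_a+2\Sigma_3.$$
Substituting $X=1-\Sigma_1$, $U=\Sigma_1-\Sigma_2$ and $W=1-3\Sigma_2+2\Sigma_3$ verifies that
$$W=X^3+XU+UX+\sum_aQ_aX(1-Q_a)+R.$$
We multiply each term by $\psi$, check that the product is in $L^1$, and bound its trace.

*The term $X^3$.* We have $\psi X^3=\psi\widetilde X^3$. By (15) its $L^1$ norm is $\lesssim\Lambda^3\eta^3\sigma^2$.

*The terms with $U$.* On $[0,1]$ we have $\gamma(t)(1-\gamma(t))\le4(t-t^2)^2$. Hence
$$\|\varphi U\varphi\|_1\le4\|(A-A^2)\varphi\|_2^2\le4\|q\Delta q\|_2^2\lesssim\Lambda^2\sigma^2.$$
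Insert cutoffs and use (15). Each of $\psi XU$, $\psi UX$ and $\widetilde X\psi U$ then has $L^1$ norm $\lesssim\Lambda^3\eta^3\sigma^2$.

*The fourth term.* After multiplying by $\psi$ we may replace $X$ by $\widetilde X$. Write $\widetilde X=X'X''$ with $X',X''\in\mathcal M_{Z\times V}\cap L^2$. Because $\Sigma_2$ is bounded, $\operatorname{diag}(Q_aX')$ and $\operatorname{diag}(X''Q_a)$ lie in $L^2$. So the term is in $L^1$, and cyclicity gives
$$\tau\Big(\psi\sum_aQ_a\widetilde X(1-Q_a)\Big)=\tau\Big(\widetilde X\sum_a(1-Q_a)\psi Q_a\Big)=\tau(\widetilde X\psi U)+\tau\Big(\widetilde X\sum_a[\psi,Q_a]Q_a\Big).$$
The first summand was just bounded. For the second,
$$\sum_a[\psi,Q_a]Q_a=\operatorname{row}([\psi,Q_a])\operatorname{row}(Q_a)^*,$$
and by the Leibniz rule this has $L^2$ norm $\lesssim\|[\psi,A]\|_2$. By (11) and (15), the second summand has modulus $\lesssim\Lambda^{3/2}\eta^{1/2}\sigma^2$.

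*The term $R$.* It is in $L^1$ because $N$ is. By (12),
$$|\tau(\psi R)|=|\tau(NBNB\,\Theta_\psi B)|\le27\|qNq\|\,\|qNq\|_2\,\|\Theta_\psi\|_2\lesssim\Lambda^3\eta^2\sigma^2.$$

Thus $\psi W\in L^1$, and (14) gives (8). This proves Proposition 2 in case (A). ∎

## 5. Proof of Proposition 2 for hyperbolic groups

Let $V=G_i$, with word metric $\rho$. Write $|x|=\rho(x,e)$ and $(x|y)=\frac12(|x|+|y|-\rho(x,y))$. We use the same notation on $G$ through the projection to $G_i$. Choose an integer $\delta\ge1$ such that geodesic triangles are $\delta$-thin in the tripod sense. The next lemma is in the spirit of [Oz].

**Lemma 4.** *The kernels $1[(x|y)=r]$ have uniformly bounded Schur norms.*

*Proof.* Only $r\in\frac12\mathbb Z_{\ge0}$ and points of length at least $r$ matter. Let $c(x)$ be the vertex at distance $\lfloor r\rfloor$ from $e$ on a chosen geodesic to $x$. If $(x|y)=r$, then $\rho(c(x),c(y))\le\delta$. Assume this inequality from now on. It implies $(x|y)\ge r-1-\delta/2$.

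For a large constant $R_0=R_0(\delta)$, put
$$\rho'(x,y)=\min\{\rho(x,u)+\rho(u,y):\rho(u,c(y))\le R_0\}.$$
If $(x|y)\le r+\delta+1$, a geodesic from $x$ to $y$ meets this ball, so $\rho'=\rho$. Otherwise, take $u$ on the geodesic to $y$ at distance $\delta+1$ beyond $c(y)$. This shows that $\rho'(x,y)<|x|+|y|-2r$. In both cases,
$$(x|y)=r\iff\rho'(x,y)=|x|+|y|-2r.$$

Define the *type* of $x$ as the function $g\mapsto\rho(x,c(x)g)-\rho(x,c(x))$ on the ball of radius $R_0+\delta$. There are boundedly many types. The last condition depends only on the types of $x$ and $y$ and on $c(x)^{-1}c(y)$. So the kernel is a sum of boundedly many kernels $1[c(y)=c(x)g]$, each restricted to a product set. Each of these has Schur norm at most $1$. ∎

Fix an admissible triple and put $p=f^2$. Let $p_l$ be the part of the kernel of $p$ on which $\rho(x,y)=l$. Let $P_k$ be the projection onto $\{|x|=k\}$. We claim that
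$$\|P_kp_lP_m\|\lesssim\Lambda\sigma^\theta\tag{16}$$
uniformly in $k,l,m$.

The nonzero entries of this operator have $(x|y)=r:=(k+m-l)/2$. Put $b=m-\lfloor r\rfloor$. For integers $a$ with $|a-(k-\lfloor r\rfloor)|\le\delta$, define $T^a\in\mathcal M_{Z\times V}$ by
$$T^a_v(x,y)=p(x,y)\,1[\rho(x,v)=a,\ \rho(v,y)=b,\ \rho(x,y)=l].$$
Lemma 4 with base point $v$ gives $\|T^a\|_{\rm Lip}\lesssim\Lambda$. Since $a+b-l\le\delta+1$, thinness of triangles allows only boundedly many $v$ for each pair $(x,y)$. So $\|T^a\|_2\lesssim\sigma$, and the hypothesis gives $\|T^a\|\lesssim\Lambda\sigma^\theta$. Now
$$P_kp_lP_m=\sum_a\sum_v1[|x|=k,\ \rho(c(x),v)\le\delta]\ T^a_v\ 1[|y|=m,\ c(y)=v].$$
As $v$ varies, the right projections are orthogonal and the left ones have bounded overlap. This proves (16).

The numbers $t(k,l,m)=\tau_Z(p_kp_lp_m)$ are cyclically symmetric, and finitely many are nonzero. Their sum is $\tau_Z(f^6)$. Since $t(k,l,m)=\sum_z\langle P_kp_lP_m\,p_z\delta_e,p_z\delta_e\rangle$, every weight $\omega$ satisfies
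$$\Big|\sum\omega(k,l,m)t(k,l,m)\Big|\le\sigma^2\Big\|\sum\omega(k,l,m)P_kp_lP_m\Big\|.\tag{17}$$

Fix a smooth even $\beta:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\beta_w(s)=\beta(s/w)$. Integrating $p-e^{itD_i}pe^{-itD_i}$ against $\widehat{\beta_w}$ gives
$$\Big\|\sum_{k,m}(1-\beta_w(k-m))P_kpP_m\Big\|\lesssim\Lambda/w.\tag{18}$$
For $w,J\ge1$, split the weight $1$ as
$$[1-\beta_w(k-l)]+\beta_w(k-l)[1-\beta_J(k-m)]+\beta_w(k-l)\beta_J(k-m).$$

The first weight contributes $\lesssim\Lambda\sigma^2/w$, by cyclic symmetry, (17) and (18).

The third contributes $\lesssim wJ\Lambda\sigma^{2+\theta}$. Indeed, for fixed $k-l$ and $k-m$ the blocks in (16) form an orthogonal sum.

For the second, write $1-\beta_J=\sum(\beta_{2J'}-\beta_{J'})$ over $J'=J,2J,4J,\dots$. By (18), the operator
$$T=\sum_{k,m}(\beta_{2J'}-\beta_{J'})(k-m)P_kpP_m$$
has norm $\lesssim\Lambda/J'$. For an integer $s$ with $|s|\le2w$, let $T^{(s)}$ be the part of its kernel on which $|x|-\rho(x,y)=s$. When $|y|=m$, this condition says $(x|y)=(m+s)/2$. Lemma 4 gives $\|T^{(s)}P_m\|\lesssim\Lambda/J'$. These operators have orthogonal ranges when the values of $m$ differ by more than $8J'$. So $\|T^{(s)}\|\lesssim\Lambda/\sqrt{J'}$. Summing over $s$ and $J'$, the second weight contributes $\lesssim wJ^{-1/2}\Lambda\sigma^2$.

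Take $w=\sigma^{-\theta/6}$ and $J=w^4$. Then $\tau_Z(f^6)\lesssim\Lambda\sigma^{2+\theta/6}$, which implies (4) with $\alpha=\theta/8$. ∎

## 6. Proofs of Theorems A and B

Start from (2) and apply Proposition 2 a total of $n$ times. The one-point $G$-set then satisfies $\mathrm{GN}(\theta)$ with $\theta=25^{-n}$. Inversion on $G$ fixes every $D_i$ and turns left convolutions into equivariant operators. So in both cases
$$\|f\|\le C(\|f\|+L(f))^{1-\theta}\|f\|_2^\theta\qquad(f\in\mathbb CG).\tag{19}$$

**Proof of Theorem A.** Replace each tree by the convex hull of $G_0o_i$, which is countable. Then (19) holds for $G_0$. A bounded change of length changes $L(f)$ by $O(\|f\|)$, so (19) also holds for the restriction of $\ell$ to $G_0$.

For $f\in\mathbb CG$, write $f=\sum_sf_s\,s$ over coset representatives, with $f_s\in\mathbb CG_0$. The operator $f_s$ is the compression of $fs^{-1}$ to $\ell^2(G_0)$. Hence
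$$\|f_s\|\le\|f\|,\qquad\|f_s\|_2\le\|f\|_2,\qquad L_{\ell|G_0}(f_s)\le L_\ell(f)+\ell(s)\|f\|.$$
This gives (19) for $(G,\ell)$. Treating the cases $\|f\|\le L_\ell(f)$ and $\|f\|>L_\ell(f)$ separately gives (1).

We have $\sum_g\ell(g)^2|f(g)|^2=\|[D_\ell,f]\delta_e\|^2\le L_\ell(f)^2$. By properness, $\{f:f(e)=0,\ L_\ell(f)\le1\}$ is totally bounded in $\ell^2(G)$. Applying (1) to differences shows that it is totally bounded in $C_r^*(G)$.

It remains to check the examples. An invariant family of pairwise disjoint walls, in a CAT(0) cube complex or a Davis complex, has a dual tree. The combinatorial distance, or the Coxeter word length, counts separating walls. So condition 1 holds if the walls split into finitely many such $G_0$-invariant families. Properness then makes the stabilizers in condition 2 finite, so condition 2 holds if $G_0$ is torsion-free.

- For a right-angled Artin group, group the hyperplanes by the generator labelling them.
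- In the virtually special case, take $G_0$ acting freely with compact special quotient. There are finitely many orbits of hyperplanes, and hyperplanes in one orbit do not cross [HW].
- For a Coxeter group, follow [DJ] and take $G_0$ torsion-free, normal and of finite index. Suppose the wall of a reflection $r$ meets its translate by $g\in G_0$. Then $rgrg^{-1}\in G_0$ has finite order, so it is trivial and the two walls coincide. There are finitely many $G_0$-orbits of walls.
- For a cocompact lattice in a product of trees, take the subgroup preserving the factors. Cocompactness bounds the stabilizers.

Arboreal lengths are clearly closed under finite products and restriction to subgroups. ∎

**Proof of Theorem B.** The Dirac operator of the external product is $\sum D_i\otimes c_i$, with anticommuting self-adjoint unitaries $c_i$. Its commutator seminorm dominates $L=\max_i\|[D_i,\cdot]\|$. So part 1 follows from (19) as above.

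In part 2 the word length is $\ell=\max_i\ell_i$. It suffices to show that $L(f)\lesssim L_\ell(f)+\|f\|$. View $f$ as an equivariant operator. Then $\|[\max_jd_j(\cdot,y),f]\|=L_\ell(f)$ for every $y\in G$. Let $y$ tend to infinity along a geodesic ray from $e$ in $G_i$. We obtain $\|[b,f]\|\le L_\ell(f)$, where $b$ is the Busemann function of the ray.

Choose three rays with distinct endpoints, with Busemann functions $b_1,b_2,b_3$. By hyperbolicity, each $x$ has Gromov product above a fixed constant with at most one of the endpoints. So $G$ splits into sets $\Omega_1,\Omega_2,\Omega_3$ such that $b_k-d_i(\cdot,e)$ is bounded on $\Omega_j$ whenever $k\ne j$. To bound the $(\Omega_j,\Omega_{j'})$ block of $[D_i,f]$, use $b_k$ with $k\notin\{j,j'\}$. ∎

## 7. Proof of Theorem C

Put the lamps on the edges of $\mathbb Z$, with lamp $j$ on $[j-1,j]$. A generator moves one step and may switch the lamp it crosses. For an element with position $k$, let $[m,M]$ be the smallest interval containing $0$, $k$ and all lit edges. Then
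$$\ell=2(M-m)-|k|.$$

Let $p_j\in\mathbb CG$ be the average over the subgroup of configurations on lamps $1,\dots,j$, with $p_0=1$. Put $f_N=p_1+\dots+p_N$. The trivial character is a state by amenability, and its value on $f_N$ is $N$. The trace of $f_N$ is less than $1$. We show that $L_\ell(f_N)$ is bounded.

Fix the position and all lamps other than $1,\dots,N$. The resulting subspace $(\mathbb C^2)^{\otimes N}$ reduces both $D_\ell$ and $f_N$. Let $r_j$ be the projection onto configurations with lamps $j+1,\dots,N$ off. On this subspace
$$D_\ell=\text{const}-2\sum_{M_0\le j<N}r_j,$$
where $M_0\ge0$ is the value of $M$ when lamps $1,\dots,N$ are off.

The projections $r_j$ and $p_{j+s}$ commute for $s\le0$. For $s\ge1$ they act on $s$ common tensor factors, on which they project onto unit vectors with inner product $2^{-s/2}$. So $\|[r_j,p_{j+s}]\|\le2^{-s/2}$. This commutator is supported on both sides by the projection $R_j=p_jr_{j+s}$.

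For fixed $s$, the same inner product computation gives $\|R_jR_{j'}\|\le2^{-(|j-j'|-s)_+/2}$. The Schur test for the matrix $(R_jR_{j'})$ gives $\|\sum_jR_j\|\le2s+6$. Therefore
$$L_\ell(f_N)\le2\sum_{s\ge1}(2s+6)2^{-s/2}<\infty.$$

For the last assertion, consider the tree whose vertices are pairs consisting of a position and the lamps to its right. Consider also its mirror image. The group acts on both trees, with displacements $2M-k$ and $k-2m$. Their sum $\ell+|k|$ is a proper length, so stabilizers of pairs of vertices are finite. Since $|k|$ commutes with $f_N$, this length is not metric either. ∎

## 8. Proof of Corollary D

Let $D_M$ be the Dirac operator of $M$. The Dirac operator of [HSWZ] is
$$\widehat D=D_M\otimes1\otimes\sigma_1+1\otimes D_\ell\otimes\sigma_2$$
in odd dimension, where $\sigma_1,\sigma_2$ are Pauli matrices. In even dimension it is $D_M\otimes1+\Gamma\otimes D_\ell$, where $\Gamma$ is the grading. An element $F=\sum F_g\,g\in C_c(G,C^\infty(M))$ acts as the operator-valued function $\widetilde F(m)(x,y)=F_{xy^{-1}}(xm)$.

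Normalize the volume to $1$. Suppose that $\|[\widehat D,F]\|\le1$ and $\int F_e=0$. The Clifford relations imply that $\widetilde F$ is $1$-Lipschitz, and that $\|[D_\ell,\widetilde F(m)]\|\le1$ for all $m$.

Let $(u_j)$ be an orthonormal basis of Laplace eigenfunctions, and put $F^j(g)=\int F_g\overline{u_j}$. Then
$$F^j=\int\operatorname{diag}_x\big(\overline{u_j(xm)}\big)\,\widetilde F(m)\,dm.$$
So $L_\ell(F^j)\le\|u_j\|_\infty$, and also $|F^j(e)|\le\operatorname{diam}M$. Since $(G,\ell)$ is metric, each $F^j$ ranges over a totally bounded set.

Given $\varepsilon>0$, the heat operator at a small time moves every operator-valued $1$-Lipschitz function by at most $\varepsilon$. The eigenspace expansion of its kernel converges uniformly. The truncations commute with $G$, and the tails annihilate constants. Hence there are $J$ and scalars $c_j$, independent of $F$, with
$$\Big\|F-\sum_{j\le J}c_ju_jF^j\Big\|\le2\varepsilon.$$
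So the set of all such $F$ is totally bounded. ∎
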